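\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathcal{S}_p}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[The sharpened triangle inequality]{The sharpened triangle inequality in Schatten classes and for sums of $N$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlen, Frank, Ivanisvili and Lieb sharpened the triangle inequality in $L^p$ by means of the overlap $\|fg\|_{p/2}$, and they proved an operator version when $p$ is a power of two. We prove the operator version for all $p\ge2$, with the best possible right side. For large $p$ we use a smaller overlap than theirs, whose parameter is optimal up to a factor $\sqrt2$. With Carbery's overlap $\|AB\|_{p/2}$, the inequality holds for a given $p\ge2$ if and only if $p\le5$. We also find the optimal exponent in the inequality for $N$ functions, for all $N\ge3$ and $p>1$.
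\end{abstract}

\maketitle

\section{Introduction and main theorem}

Convexity gives $\|f+g\|_p^p\le2^{p-1}(\|f\|_p^p+\|g\|_p^p)$, both in $L^p$ and in the Schatten class $\Sp$. The factor $2^{p-1}$ is wasted when $f$ and $g$ hardly overlap, and Carbery \cite{C} asked for a bound that reflects this. For functions and $p\ge2$, Carlen, Frank, Ivanisvili and Lieb \cite{CFIL} proved
\begin{equation}\label{cfil}
\|f+g\|_p^p\le\Big(1+\frac{2^{2/p}\,\Omega}{\Sigma^{2/p}}\Big)^{p-1}\Sigma,
\qquad \Sigma=\|f\|_p^p+\|g\|_p^p,\quad \Omega=\|fg\|_{p/2}.
\end{equation}
They also proved it for $0<p\le1$, and its reverse for the other $p\ne0$. Carbery's proposal has $\Omega/(\|f\|_p\|g\|_p)$ in place of the fraction in \eqref{cfil}. It is weaker, and the two agree when $\|f\|_p=\|g\|_p$.

For $0\le2\Omega^{p/2}\le\Sigma$, define
\[
\Phi_p(\Sigma,\Omega):=u+v,\qquad\text{where }u,v\ge0,\quad u^p+v^p=\Sigma,\quad uv=\Omega .
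\]
Ivanisvili and Mooney \cite[Theorem 2.1]{IM} showed that on any measure space, for $p\ge2$,
\begin{equation}\label{im}
\|f+g\|_p\le\Phi_p(\Sigma,\Omega).
\end{equation}
Constant functions give equality, so no better function of $\Sigma$ and $\Omega$ exists.

For positive operators there is a whole scale of overlaps,
\[
\Omega_q:=\|A^{q/2}B^{q/2}\|_{p/q}^{2/q}
=\Big(\tr\big(B^{q/2}A^qB^{q/2}\big)^{p/(2q)}\Big)^{2/p},\qquad q>0 .
\]
They all equal $\|AB\|_{p/2}$ when $A$ and $B$ commute. By H\"older's inequality $\Omega_q\le\|A\|_p\|B\|_p$, and by the Araki--Lieb--Thirring inequality \cite{Ar}, $\Omega_q$ is nondecreasing in $q$. Thus \emph{a smaller $q$ gives a stronger inequality}. Carbery's overlap is $\Omega_2=\|AB\|_{p/2}$. The operator inequality proposed in \cite[Section 5.2]{CFIL}, and proved there for $p=2,4,8,\dots$, uses $\Omega_{p/2}=(\tr A^{p/2}B^{p/2})^{2/p}$. We put
\[
q_0(p):=\begin{cases}\min\{p/2,\ 2\}&\text{if }2\le p\le5,\\[2pt]
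\min\{p/2,\ \sqrt{2(p-1)}\}&\text{if }p>5.\end{cases}
\]

\begin{theorem}[Main Theorem]\label{main}
Let $2\le p<\infty$ and $q\ge q_0(p)$. For all positive $A,B\in\Sp$, not both zero, and $\Sigma=\tr A^p+\tr B^p$,
\begin{equation}\label{maineq}
\boxed{\ \tr(A+B)^p\ \le\ \Phi_p(\Sigma,\Omega_q)^p\ \le\
\Big(1+\frac{2^{2/p}\,\Omega_q}{\Sigma^{2/p}}\Big)^{p-1}\Sigma .\ }
\end{equation}
For $p>2$ the two outer terms are equal if and only if $A=B$ or $AB=0$.

If $q<\sqrt{p-1}$, the inequality between the outer terms is false, even for $2\times2$ matrices with $\|A\|_p=\|B\|_p$.
\end{theorem}

Diagonal matrices give back \eqref{cfil} and \eqref{im}. Since $q_0(p)\le p/2$, the inequality proposed in \cite{CFIL} holds for every $p\ge2$. Since $q_0(p)\le2$ for $p\le5$, while $\sqrt{p-1}>2$ for $p>5$, we also obtain the exact range for Carbery's overlap.

\begin{corollary}\label{five}
Let $2\le p<\infty$. The inequality
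\[
\|A+B\|_p^p\le\Big(1+\frac{2^{2/p}\max\{\|A^*B\|_{p/2},\|AB^*\|_{p/2}\}}{(\|A\|_p^p+\|B\|_p^p)^{2/p}}\Big)^{p-1}\big(\|A\|_p^p+\|B\|_p^p\big)
\]
holds for all nonzero $A,B\in\Sp$ if and only if $p\le5$. The same is true of Carbery's weaker form.
\end{corollary}

\begin{remark}
The smallest admissible $q$ lies between $\sqrt{p-1}$ and $\sqrt{2(p-1)}$, and it equals $\sqrt{p-1}$ for $p=2$ and $p=5$. We expect it to equal $\sqrt{p-1}$ for all $p\ge2$, but we have not proved this. For $0<p<2$, $p\ne1$, the inequalities of \cite{CFIL} are false for matrices with either $\Omega_2$ or $\Omega_{p/2}$; see Section~\ref{sharp}.
\end{remark}

Two recent papers are close to Theorem~\ref{main}. Chen, Ivanisvili, Madrid and Wang \cite{CIMW} proved an inequality for any number of operators and all $p\ge2$. For two operators it is Carbery's form with the overlap ratio raised to the power $p/(2p-2)$, and Corollary~\ref{five} improves this power to $1$ for $p\le5$. Kumar and Meka \cite{KM} proved $\tr f(A+B)\le\sum_{i,j}|\langle e_i,e_j'\rangle|^2f(a_i+b_j)$ for $f''$ convex, where $(a_i,e_i)$ and $(b_j,e_j')$ are the eigenpairs of $A$ and $B$. With \eqref{im}, this gives the case $q=p/2$, $p\ge3$ of \eqref{maineq} at once, and we claim no novelty for that case. Their result does not give the range $2<p<3$, or any $q<p/2$.

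For $q<p/2$ our proof has three parts.

\medskip
\quad Part A: We reduce \eqref{maineq} to a lower bound for $\Omega_q$ in terms of one number $y$. Hein\"avaara's tracial joint spectral measure \cite{H} gives two inequalities for $y$.

\medskip
\quad Part B: We bound $\Omega_q$ from below by moments of a scalar random variable. For $q=2$ we keep an additional commutator term, and this is what reaches $p=5$.

\medskip
\quad Part C: We solve the resulting moment problem. With
\[
\Lambda_r(y):=\tfrac12\big((1+y)^r+(1-y)^r\big),
\]
the result is as follows.

\begin{theorem}\label{moment}
Let $r>2$ and $0<y<1$. There is a number $k$ with $1<k\le\sqrt{r/2}$ such that every random variable $\alpha\ge0$ with $\E\alpha=1$ and $\E\alpha^r\le\Lambda_r(y)$ satisfies
\[
2(\E\alpha^k)^2-\E\alpha^{2k}\ge(1-y^2)^k .
\]
\end{theorem}

The case $q=p/2$ is treated in Section~\ref{trace}.

\subsection{The optimal exponent for $N$ functions}

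For nonnegative $f_1,\dots,f_N\in L^p$, not all zero, let
\[
\Gamma:=\frac{\big\|\binom N2^{-1}\sum_{i<j}f_if_j\big\|_{p/2}^{p/2}}{\frac1N\sum_j\|f_j\|_p^p}\in[0,1].
\]
For $N=2$, \eqref{cfil} is the inequality \eqref{Neq} below with $\beta=2/p$. Carlen, Frank and Lieb \cite{CFL} proved \eqref{Neq} for all $N$ with the exponent $2N/(2N+(p-2)(2N-1))$, and they left the optimal exponent open. For $N\ge3$, their example shows that it cannot exceed the number $\beta$ defined by
\[
\frac1\beta=\frac p2+\Big(\frac p2-1\Big)\kappa,\qquad
\kappa:=\frac{\log\frac N{N-1}}{\log\frac{N-1}{N-2}} .
\]
Chen, de Dios Pont, Ivanisvili, Madrid and Wang \cite{CDIMW} proved that $\beta$ is admissible for $N=3$ and $p\ge3$. We settle all cases.

\begin{theorem}\label{Nthm}
For all $N\ge3$ and $p\ge2$, on any measure space,
\begin{equation}\label{Neq}
\boxed{\ \Big\|\sum_{j=1}^Nf_j\Big\|_p^p\le\big(1+(N-1)\Gamma^\beta\big)^{p-1}\sum_{j=1}^N\|f_j\|_p^p .\ }
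\end{equation}
The reverse inequality holds for $1<p\le2$. No larger exponent is possible for $p>2$, and no smaller one for $1<p<2$.
\end{theorem}

\section{Part A. Reduction from two operators to one number}

The second inequality in \eqref{maineq} is \eqref{cfil} for the constants $u$ and $v$. For $p>2$ it is strict unless $uv=0$ or $u=v$ \cite[Theorem 1.3]{CFIL}. If $uv=0$, then $AB=0$. If $u=v$, equality of the outer terms says that $\tr(A+B)^p=2^{p-1}\Sigma$, so $A=B$ by strict convexity. In both cases equality does hold. It remains to prove the first inequality and the last assertion of Theorem~\ref{main}.

The function $\Phi_p$ is continuous and increasing in each variable. Indeed, for fixed $uv$, both $u+v$ and $u^p+v^p$ increase with $|u-v|$. For fixed $u^p+v^p$, both $u+v$ and $uv$ decrease with $|u^p-v^p|$. It therefore suffices to treat three cases:
\[
\text{(i) }q=\sqrt{2(p-1)},\ p>3;\qquad
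\text{(ii) }q=2,\ 4\le p\le5;\qquad
\text{(iii) }q=p/2,\ p\ge2 .
\]
We may assume that $A$ and $B$ are positive definite matrices. To see this, replace each operator by its finite-rank spectral truncations, restrict to the span of their ranges, and add a small multiple of the identity. All terms in \eqref{maineq} converge under these approximations.

We use the following result of Hein\"avaara \cite[Section 1.1]{H}. \emph{For positive matrices $A,B$ and $p>0$, there is a positive measure $\nu$ on $[0,\infty)^2$ such that}
\begin{equation}\label{hein}
\tr(sA+tB)^p=\int(sa+tb)^p\,d\nu(a,b)\qquad\text{for all }s,t\ge0 .
\end{equation}

Put $S=(A+B)/2$ and $V=(A-B)/2$. In Parts A and B we normalize $\tr S^p=1$ and work in an eigenbasis $(e_i)$ of $S$, with eigenvalues $s_i$. Let
\[
w^2:=\sum_{i,j}|V_{ij}|^2\,\frac{s_i^{p-1}-s_j^{p-1}}{(p-1)(s_i-s_j)},
\]
where the quotient means $s_i^{p-2}$ if $s_i=s_j$.

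\begin{lemma}\label{ylem}
Let $p\ge3$. There is a unique $y\in[0,1]$ with $\Sigma=2\Lambda_p(y)$, and
\[
w^2\le y^2,\qquad \tfrac12\tr S(A^{p-1}+B^{p-1})\le\Lambda_{p-1}(y).
\]
\end{lemma}

\begin{proof}
Consider $\xi=(a-b)/(a+b)\in[-1,1]$ as a random variable under the probability measure $((a+b)/2)^p\,d\nu$. By \eqref{hein},
\[
\tr(S+tV)^p=\E(1+t\xi)^p\qquad\text{for }|t|\le1 .
\]
Hence $\Sigma=2\E\Lambda_p(|\xi|)$, and $y$ exists because $\Lambda_p$ is continuous and strictly increasing on $[0,1]$. The second derivative at $t=0$ gives $w^2=\E\xi^2$. The values and first derivatives at $t=\pm1$ give
\[
\tr SA^{p-1}=\E(1+\xi)^{p-1},\qquad\tr SB^{p-1}=\E(1-\xi)^{p-1}.
\]
Both claims follow from Jensen's inequality if $\Lambda_p(t)$ is a convex function of $t^2$, and also of $\Lambda_{p-1}(t)$, for $t\in[0,1]$.

The first property holds because $\Lambda_p'$ is convex and vanishes at $0$, so that $\Lambda_p'(t)/t$ is nondecreasing. For the second, put $t=\tanh x$. Then
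\[
\frac{\Lambda_p'(t)}{\Lambda_{p-1}'(t)}=\frac p{p-1}\Big(1+\frac{\tanh x}{\tanh((p-2)x)}\Big).
\]
The last quotient has logarithmic derivative $2/\sinh2x-2(p-2)/\sinh(2(p-2)x)$, which is nonnegative for $p\ge3$.
\end{proof}

Since $\Phi_p(2\Lambda_p(y),1-y^2)=2=\|A+B\|_p$, cases (i) and (ii) reduce to the inequality
\begin{equation}\label{goal}
\Omega_q\ge1-y^2 .
\end{equation}
This is trivial for $y=1$. If $y=0$, then $w=0$, so $A=B$ and $\Omega_q=1$. We may thus assume $0<y<1$.

\section{Part B. Reduction to a moment problem}

\subsection{The case $q=\sqrt{2(p-1)}$}

Let $(a_j,f_j)$ and $(b_j,g_j)$ be the eigenpairs of $A$ and $B$. Let $\alpha$ take the values $a_j/s_i$ with probabilities $\frac12s_i^p|\langle e_i,f_j\rangle|^2$, and the values $b_j/s_i$ with probabilities $\frac12s_i^p|\langle e_i,g_j\rangle|^2$. Then
\[
\E\alpha^t=\tfrac12\tr S^{p-t}(A^t+B^t)\qquad\text{for all }t .
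\]

\begin{lemma}\label{mlem}
For $0<2k<p$ we have $\Omega_{2k}^k\ge2(\E\alpha^k)^2-\E\alpha^{2k}$.
\end{lemma}

\begin{proof}
Let $M=(A^k+B^k)/2$, so that $A^kB^k+B^kA^k=4M^2-A^{2k}-B^{2k}$. By H\"older's inequality,
\[
\Omega_{2k}^k=\|A^kB^k\|_{p/(2k)}\ge\operatorname{Re}\tr S^{p-2k}A^kB^k
=2\tr S^{p-2k}M^2-\E\alpha^{2k}.
\]
The Cauchy--Schwarz inequality for $S^{p/2}$ and $MS^{p/2-k}$ gives $\tr S^{p-2k}M^2\ge(\tr S^{p-k}M)^2=(\E\alpha^k)^2$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} in case \textup{(i)}]
We have $\E\alpha=1$, and $\E\alpha^{p-1}\le\Lambda_{p-1}(y)$ by Lemma~\ref{ylem}. Theorem~\ref{moment} with $r=p-1$, together with Lemma~\ref{mlem}, yields a $k$ with $2k\le\sqrt{2(p-1)}$ and $\Omega_{2k}\ge1-y^2$. Now use the monotonicity of $\Omega_q$.
\end{proof}

\subsection{The case $q=2$}

Write $AB=H+K$, where $H=S^2-V^2$ is Hermitian and $K=VS-SV$ is skew-Hermitian. Define
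\begin{align*}
m&:=\tr S^{p-2}V^2=\sum_{i,j}|V_{ij}|^2\,\frac{s_i^{p-2}+s_j^{p-2}}2,\\
c&:=\tr S^{p-4}K^*K=\sum_{i,j}|V_{ij}|^2(s_i-s_j)^2\,\frac{s_i^{p-4}+s_j^{p-4}}2 .
\end{align*}
The next lemma is analogous to the bound on the Duhamel two-point function by a double commutator in \cite{DLS}.

\begin{lemma}\label{trap}
For $4\le p\le5$ we have $0\le m-w^2\le c/2$.
\end{lemma}

\begin{proof}
Let $\varepsilon=p-4\in[0,1]$ and $s>t>0$. The error formula for the trapezoidal rule reads
\[
\frac{s^{p-2}+t^{p-2}}2-\frac{s^{p-1}-t^{p-1}}{(p-1)(s-t)}
=\frac{(s-t)^2}{12}\,(\varepsilon+1)(\varepsilon+2)\int_t^sx^\varepsilon\,\frac{6(x-t)(s-x)}{(s-t)^3}\,dx .
\]
The weight is a probability density with mean $(s+t)/2$. By concavity, the integral is at most $((s+t)/2)^\varepsilon\le2^{-\varepsilon}(s^\varepsilon+t^\varepsilon)$.

The function $(\varepsilon+1)(\varepsilon+2)2^{-\varepsilon}$ increases on $[0,1]$, since its logarithmic derivative is at least $5/6-\log2>0$, and it equals $3$ at $\varepsilon=1$. So the error lies between $0$ and $(s-t)^2(s^\varepsilon+t^\varepsilon)/4$. Summing against $|V_{ij}|^2$ proves the lemma.
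\end{proof}

\begin{proof}[Proof of \eqref{goal} in case \textup{(ii)}]
With $T=AB$ we have $T^*T+TT^*=2(H^2+K^*K)$ and $\|T^*T\|_{p/4}=\|TT^*\|_{p/4}=\Omega_2^2$. By the H\"older and Cauchy--Schwarz inequalities,
\[
\Omega_2^2\ge\tr S^{p-4}H^2+c\ge(\tr S^{p-2}H)^2+c=(1-m)^2+c .
\]
By Lemma~\ref{trap}, the right side is at least $1-2w^2+m^2\ge(1-w^2)^2$. Hence $\Omega_2\ge1-w^2\ge1-y^2$.
\end{proof}

\section{Part C. Proof of Theorem~\ref{moment}}

\subsection{Proof of the inequality}

We use the classical method of Chebyshev systems \cite{KS}. The point is to choose $k$ so that the extremal distribution is uniform on the two points $u=1+y$ and $v=1-y$.

Write $u/v=e^{2x}$ with $x>0$, and let
\[
L(t):=\log\frac{\sinh t}t=\sum_{n\ge1}\log\Big(1+\frac{t^2}{n^2\pi^2}\Big).
\]
On $(0,\infty)$ this function increases from $0$ to $\infty$. It is strictly convex in $t$ and concave in $t^2$. Define $k>0$ by
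\begin{equation}\label{kdef}
L(2kx)=L(x)+L(rx)-L((r-1)x).
\end{equation}
Since $r>2$, convexity gives $L(rx)-L((r-1)x)>L(2x)-L(x)$, so $k>1$. The numbers $2r$ and $(r-1)^2$ lie in $[1,r^2]$ and add up to $1+r^2$. Concavity in $t^2$ therefore gives
\[
L(\sqrt{2r}\,x)+L((r-1)x)\ge L(x)+L(rx),
\]
so $2k\le\sqrt{2r}<r$.

Now put $G(t)=F(t)+\lambda t^r$, where
\[
F(t):=-t^{2k}+2(u^k+v^k)t^k-\tfrac12(u^k+v^k)^2,\qquad
\lambda:=\frac{2k(uv)^{k-1}(u-v)}{r(u^{r-1}-v^{r-1})}>0 .
\]
We claim that the affine function $\ell$ that agrees with $G$ at $u$ and $v$ is tangent to $G$ at both points. The claim is invariant under a common scaling of $t,u,v$, so we may check it for $u=e^x$ and $v=e^{-x}$. Then
\[
F'(u)=2kv,\qquad F'(v)=2ku,\qquad F(u)-F(v)=2\sinh2kx,\qquad
\lambda=\frac{2k\sinh x}{r\sinh((r-1)x)} .
\]
It follows that
\[
G'(u)=G'(v)=\frac{2k\sinh rx}{\sinh((r-1)x)},\qquad
\frac{G(u)-G(v)}{u-v}=\frac{\sinh2kx}{\sinh x}+\frac{2k\sinh rx}{r\sinh((r-1)x)} .
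\]
The equality of these two expressions is exactly \eqref{kdef}, which proves the claim.

The function $G-\ell$ is a nontrivial combination of the five distinct powers $1,t,t^k,t^{2k},t^r$. By Descartes' rule it has at most four positive zeros, counted with multiplicity. These are the double zeros at $u$ and $v$, so it does not change sign. It is positive for large $t$, and hence $G\ge\ell$ on $[0,\infty)$.

Finally, $2\mu^2\ge2(u^k+v^k)\mu-\frac12(u^k+v^k)^2$ for all real $\mu$. Taking $\mu=\E\alpha^k$ and using $1=(u+v)/2$, we obtain
\[
2(\E\alpha^k)^2-\E\alpha^{2k}\ge\E F(\alpha)\ge\ell(1)-\lambda\Lambda_r(y)
=\frac{F(u)+F(v)}2=(uv)^k . \qed
\]

\subsection{Sharpness of the order of $q$}\label{sharp}

Let $p,q,x>0$ and $0\le\rho\le1$, and take
\[
A,\,B=\cosh x\begin{pmatrix}1&0\\0&1\end{pmatrix}
+\sinh x\begin{pmatrix}\rho&\pm\sqrt{1-\rho^2}\\ \pm\sqrt{1-\rho^2}&-\rho\end{pmatrix}.
\]
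Both matrices have eigenvalues $e^{\pm x}$, so $\Sigma=4\cosh px$. The eigenvalues of $A+B$ are $2(\cosh x\pm\rho\sinh x)$. The matrix $A^qB^q$ has determinant $1$ and trace $2+4\rho^2\sinh^2qx$. Its eigenvalues are therefore $e^{\pm2qz}$, where $\sinh qz=\rho\sinh qx$, and $\Omega_q^{p/2}=2\cosh pz$.

Let $D(\rho)$ be the first term in \eqref{maineq} minus the last. Then $D(1)=0$ and
\begin{align*}
-D'(1)&=2^{p+1}\Big((p-1)\sinh(px)\,\frac{\tanh qx}q-p\sinh x\,\sinh((p-1)x)\Big)\\
&=\frac{2^{p+1}}3\,p(p-1)(p-1-q^2)\,x^4+O(x^6).
\end{align*}
If $q^2<p-1$, then $D(\rho)>0$ for small $x$ and $\rho<1$ close to $1$. This proves the last assertion of Theorem~\ref{main}.

If $p<2$ and $q\in\{2,p/2\}$, then $p-1-q^2<0$. So $D$ takes positive values for $0<p<1$ and negative values for $1<p<2$. In each range this is opposite to the inequality for functions.

\section{The trace overlap and a doubling argument}\label{trace}

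We now prove case (iii). Let $(a_i,f_i)$ and $(b_j,g_j)$ be the eigenpairs of $A$ and $B$, and put
\[
\omega=\sum_{i,j}|\langle f_i,g_j\rangle|^2\,\delta_{(a_i,b_j)},
\qquad\text{so that}\qquad\int a^sb^t\,d\omega=\tr A^sB^t .
\]

\subsection{The range $2\le p\le4$}

The following lemma is a special case of the theorem of Kumar and Meka \cite{KM}. We give a short proof by the method of Audenaert \cite{Au}.

\begin{lemma}\label{gt}
For $p=2$ and $3\le p\le4$ we have $\tr(A+B)^p\le\int(a+b)^p\,d\omega$. For $2<p<3$ the reverse inequality holds.
\end{lemma}

\begin{proof}
By cyclicity of the trace, there is equality for the powers $0,1,2,3$. For $n<p<n+1$ with $n\in\{2,3\}$,
\[
\Gamma(-p)\,x^p=\int_0^\infty\Big(e^{-sx}-\sum_{j=0}^n\frac{(-sx)^j}{j!}\Big)\frac{ds}{s^{p+1}} .
\]
Here Euler's function $\Gamma(-p)$ is negative for $n=2$ and positive for $n=3$. The claim follows from the Golden--Thompson inequality
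\[
\tr e^{-s(A+B)}\le\tr e^{-sA}e^{-sB}=\int e^{-s(a+b)}\,d\omega,
\]
and from continuity at $p=4$.
\end{proof}

For $p=2$ and $3\le p\le4$, case (iii) follows by applying \eqref{im} to the functions $a,b\in L^p(\omega)$. For $2<p<3$ the lemma points the wrong way. It can still be used, because it compares the overlaps of $\nu$ and $\omega$ in the right direction.

\begin{proposition}\label{mellin}
For $2<p<3$ and $\nu$ as in \eqref{hein},
\[
\int(ab)^{p/2}\,d\nu\le\tr A^{p/2}B^{p/2}.
\]
\end{proposition}

\begin{proof}
Let $R(a,b)=(a+b)^p-a^p-pa^{p-1}b-pab^{p-1}-b^p$. The fourth derivative of $(1+t)^p$ is negative, so for $0<t\le1$,
\[
(1+t)^p<1+pt+\tbinom p2t^2+\tbinom p3t^3\le1+pt+pt^{p-1}+t^p .
\]
By symmetry and homogeneity, $R<0$ on $(0,\infty)^2$. Moreover, $R(1,t)$ is $O(t^{p-1})$ at $0$ and $O(t)$ at $\infty$. Scaling then gives
\begin{equation}\label{mel}
\int_0^\infty R(a,tb)\,\frac{dt}{t^{p/2+1}}=-C_p\,(ab)^{p/2},\qquad0<C_p<\infty .
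\end{equation}

By \eqref{hein} and its first derivatives at $(s,t)=(1,0)$ and $(0,1)$, the functions $a^p$, $a^{p-1}b$, $ab^{p-1}$ and $b^p$ have the same integrals under $\nu$ as under $\omega$. Lemma~\ref{gt} for the pair $A,tB$ therefore gives
\[
\int R(a,tb)\,d\nu-\int R(a,tb)\,d\omega=\tr(A+tB)^p-\int(a+tb)^p\,d\omega\ge0 .
\]
Integrate this against $t^{-p/2-1}\,dt$, and use \eqref{mel} and Tonelli's theorem.
\end{proof}

Case (iii) for $2<p<3$ now follows from \eqref{im} in $L^p(\nu)$, Proposition~\ref{mellin} and the monotonicity of $\Phi_p$.

\subsection{Doubling}

The doubling argument of \cite[Section 5]{CFIL} adapts to $\Phi_p$ without loss. Suppose that case (iii) holds for some $p\ge2$, and choose $u,v\ge0$ with
\[
u^{2p}+v^{2p}=\tr A^{2p}+\tr B^{2p},\qquad(uv)^p=\tr A^pB^p .
\]
The hypothesis, applied to $A^2$ and $B^2$, gives $\|A^2+B^2\|_p\le u^2+v^2$. The Lieb--Thirring inequality gives $\|AB\|_p^p\le\tr A^pB^p=(uv)^p$. Hence
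\[
\|A+B\|_{2p}^2\le\|A^2+B^2\|_p+2\|AB\|_p\le(u+v)^2 ,
\]
which is case (iii) for $2p$. Starting from $[2,4]$ we reach every $p\ge2$. This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{five}]
For $p>5$ both forms fail by Theorem~\ref{main}. Let $p\le5$. With polar decompositions $A=U|A|$ and $B=W|B|$,
\[
A+B=\begin{pmatrix}|A^*|^{1/2}&|B^*|^{1/2}\end{pmatrix}
\begin{pmatrix}U&0\\0&W\end{pmatrix}
\begin{pmatrix}|A|^{1/2}\\|B|^{1/2}\end{pmatrix}.
\]
H\"older's inequality gives $\|A+B\|_p^2\le\big\||A^*|+|B^*|\big\|_p\,\big\||A|+|B|\big\|_p$. Apply Theorem~\ref{main} with $q=2$ to each factor. The two overlaps are $\big\||A^*||B^*|\big\|_{p/2}=\|A^*B\|_{p/2}$ and $\big\||A||B|\big\|_{p/2}=\|AB^*\|_{p/2}$.
\end{proof}

\section{The generalization to $N$ functions}

We prove Theorem~\ref{Nthm}. For $p=2$ it is an identity, so let $p>1$, $p\ne2$. Since $t\log(1+1/t)$ is increasing,
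\begin{equation}\label{kappa}
\max\Big\{\frac12,\ 1-\frac2N\Big\}\le\frac{N-2}{N-1}\le\kappa<1 .
\end{equation}

\subsection{Reduction to constant functions}

This step is taken from \cite{CDIMW}, where it is done for $p\ge2$. On $(0,1]$, the second derivative of $\varphi(t)=(1+(N-1)t^\beta)^{p-1}$ has the sign of
\[
1-1/\beta+(N-1)(p-1-1/\beta)\,t^\beta .
\]
This expression is affine in $t^\beta$. It equals $(1-p/2)(1+\kappa)$ at $t=0$ and $(1-p/2)(N\kappa-N+2)$ at $t=1$. By \eqref{kappa}, $\varphi$ is concave for $p>2$ and convex for $p<2$.

Let $\gamma(a)$ be the value of $\Gamma$ for constants $a_1,\dots,a_N$. Under the probability measure proportional to $\sum_jf_j^p\,d\mu$, the mean of $\gamma(f(x))$ is $\Gamma$. By Jensen's inequality it thus suffices to prove
\begin{equation}\label{const}
\Big(\sum_ja_j\Big)^p\Big/\sum_ja_j^p\le\varphi(\gamma(a))
\end{equation}
for $p>2$, and the reverse for $p<2$.

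Normalize $\sum_ja_j=1$, and put $\sigma=(\sum_ja_j^p)^{1/(p-1)}$ and $\tau=\sum_ja_j^2$. Both lie in $[1/N,1]$. If $\sigma=1$, then only one $a_j$ is nonzero and there is equality, so assume $\sigma<1$. We have
\[
\gamma(a)=N\sigma^{1-p}\Big(\frac{1-\tau}{N(N-1)}\Big)^{p/2},
\]
and \eqref{const} says that $\gamma(a)\ge\big(\frac{1-\sigma}{(N-1)\sigma}\big)^{1/\beta}$. After taking logarithms and dividing by $p/2-1$, the claims for $p>2$ and for $p<2$ become the same inequality:
\begin{equation}\label{star}
\frac p{p-2}\log\frac{1-\tau}{1-\sigma}\ \ge\ \psi(\sigma):=\log(N\sigma)+\kappa\log\frac{1-\sigma}{(N-1)\sigma}.
\end{equation}

\subsection{Proof of the inequality for constants}

The left side of \eqref{star} is nonnegative, because $\sigma$ and $\tau$ are the power means of orders $p-1$ and $1$ of the $a_j$ with weights $a_j$. This comparison is the one used in \cite{CFL}. The function $\psi$ is concave and vanishes at $1/N$ and $1/(N-1)$. So only the case
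\[
1/\sigma=N-1+\theta,\qquad0<\theta<1,
\]
remains. Here we need a quantitative gap between the two means.

\begin{lemma}\label{gh}
For $x\ge0$ let
\[
h(x)=\frac{x^p-1-p(x-1)}{p-1},\qquad g(x)=\frac p{p-2}\big(h(x)-(1-x)^2\big).
\]
Then $h\ge0$ and $g\ge\frac13h(1-h)$.
\end{lemma}

\begin{proof}
By Taylor's formula, $h(x)=p\int_1^x(x-s)s^{p-2}\,ds\ge0$. For $x\ge1$, this gives $h\ge\frac p2(1-x)^2$ if $p>2$, and the reverse if $p<2$. In both cases $g\ge h$.

For $0<x<1$, let $I=\int_x^1s^{p-2}\,ds$. Then $1-h=x(1+I)$, and an integration by parts gives
\[
g=\frac p{p-2}\,x\,(1-x-I)=px\int_x^1(s-x)s^{p-3}\,ds\ge xh .
\]
If $p>2$, then $I\le1$, so $2g\ge xh(1+I)=h(1-h)$. If $p<2$, then $I\ge1-x$, $p/(2-p)\ge1$ and $h\le1$, so also
\[
g\ge x(I-1+x)\ge xh(I-1).
\]
Adding twice the bound $g\ge xh$ gives $3g\ge h(1-h)$. The case $x=0$ follows by continuity.
\end{proof}

Put $x_j=a_j/\sigma$. Then $\sum_jx_j=\sum_jx_j^p=1/\sigma$, and consequently
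\[
\sum_jh(x_j)=1-\theta,\qquad\sum_jg(x_j)=\frac p{p-2}\,\frac{\sigma-\tau}{\sigma^2}.
\]
The first identity forces $1-h(x_j)\ge\theta$ for every $j$. Lemma~\ref{gh} then gives $\sum_jg(x_j)\ge\theta(1-\theta)/3$. Since $\sigma,\tau\ge1/N$, the mean value theorem yields
\begin{equation}\label{low}
\frac p{p-2}\log\frac{1-\tau}{1-\sigma}\ge\frac N{N-1}\,\frac p{p-2}(\sigma-\tau)
\ge\frac13\,\frac N{N-1}\,\sigma^2\theta(1-\theta).
\end{equation}

On the other hand, for $s\in[1/N,1/(N-1)]\subset(0,1/2]$, \eqref{kappa} gives
\[
|\psi''(s)|=\frac{1-\kappa}{s^2}+\frac\kappa{(1-s)^2}
\le\frac12\Big(\frac1{s^2}+\frac1{(1-s)^2}\Big)
\le\frac{N^2}2\Big(1+\frac1{(N-1)^2}\Big)\le\frac58N^2 .
\]
Since $\psi$ vanishes at both ends of this interval,
\[
\psi(\sigma)\le\frac5{16}N^2\Big(\sigma-\frac1N\Big)\Big(\frac1{N-1}-\sigma\Big)
=\frac5{16}\,\frac N{N-1}\,\sigma^2\theta(1-\theta).
\]
As $5/16<1/3$, comparison with \eqref{low} proves \eqref{star}.

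Finally, consider the example of \cite{CFL}: $f_1=\dots=f_{N-1}\ne0$ and $f_N=0$. It has $\sigma=\tau=1/(N-1)$, so there is equality in \eqref{Neq}, with $\Gamma^\beta=(N-2)/(N-1)\in(0,1)$. Hence the exponent cannot be improved in either range of $p$. \qed

\end{document}
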